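\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont(\textit{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}[1]{\left\{ #1 \right\}}
\newcommand{\ip}[1]{\left[ #1 \right]}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
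\renewcommand{\tilde}{\widetilde}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Generalised polynomials and integer powers: a short proof]{A short proof of Konieczny's theorem on generalised polynomials and integer powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny proved that if a generalised polynomial $f$ vanishes at all powers of an integer $k \geq 2$, then the integers $m$ such that $f(mk^n) = 0$ for infinitely many $n$ form an $\mathrm{IP}^*_+$ set. We give a short proof which relies only on Hilbert's basis theorem and on basic properties of idempotent ultrafilters. It also shows that it is enough for $f(k^n)$ to vanish on an $\mathrm{IP}$ set of exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

A \emph{generalised polynomial} is a sequence, such as $\sqrt{2}m[\sqrt{3}m]$, which can be written using real polynomials, sums, products and integer parts. Its zero set is called a \emph{generalised polynomial set}. Bergelson and Leibman \cite{BL07} described bounded generalised polynomials in terms of orbits on nilmanifolds, and it follows from their work that every generalised polynomial set of positive density is $\IP^*_+$. (The definitions are recalled in Section \ref{sec:prelims}.)

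Sets of density zero are harder to understand. Byszewski and Konieczny showed that the Fibonacci numbers form a generalised polynomial set, and they also found the following obstruction.

\begin{theorem}[{\cite[Thm.\ A]{BK18}}]
A generalised polynomial set of Banach density $0$ contains no translate of an $\IP$ set.
\end{theorem}

This says nothing about a set as thin as the powers of $2$. That case was settled by Konieczny.

\begin{theorem}[{\cite[Thm.\ A]{Kon22}}]\label{thm:Kon}
If a generalised polynomial set $E \subset \NN$ contains all powers $1,k,k^2,\dots$ of an integer $k \geq 2$, then
\[
\set{m \in \NN}{mk^n \in E \text{ for infinitely many } n \geq 0}
\]
is an $\IP^*_+$ set. Consequently, the powers of $k$ do not form a generalised polynomial set.
\end{theorem}

Combined with \cite{BK20}, Theorem \ref{thm:Kon} shows that automatic generalised polynomials are ultimately periodic. For later developments, see \cite{AK22,BK23}.

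As far as we know, the original proof is the only one in the literature, and it is long. Starting from Leibman's representation theorem \cite{Lei12}, it constructs discontinuous analogues of the $\times k$ map on a cube. It then proves a recurrence theorem for these maps by an induction which involves Lie algebras, the Tarski--Seidenberg theorem and several families of ultrafilters. Further arguments are needed for the boundary of the cube, and for the passage from positive density to $\IP^*_+$; the latter uses a theorem on pointwise limits of generalised polynomials together with \cite{BL07}.

\subsection{New results}

We give a short proof of the following slightly stronger statement.

\begin{alphatheorem}\label{thm:A}
Let $k \geq 2$ be an integer and let $E \subset \NN$ be a generalised polynomial set. If $\set{n \in \NN}{k^n \in E}$ is an $\IP$ set, then
\[
\set{h \in \NN}{(1+h)k^n \in E \text{ for infinitely many } n \geq 0}
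\]
is an $\IP^*$ set.
\end{alphatheorem}

Since $\NN$ is an $\IP$ set, Theorem \ref{thm:Kon} follows by putting $m = 1+h$. For its last assertion, note that if $E$ consists of the powers of $k$ then the set in Theorem \ref{thm:A} is disjoint from the $\IP$ set $k\NN$.

Two ideas account for the simplification. The first is to encode $E$ in a group of triangular polynomial maps which depend on a parameter $t$. Multiplication by $m$ then becomes the substitution $t \mapsto mt$. It acts continuously on a compact quotient of the group, so there is no boundary to consider.

The second is a discreteness argument, which replaces the inductive recurrence theorem. Suppose that a point $x$ is recurrent under multiplication by $k$, and consider the polynomial equations satisfied by its returns. If a multiple of $x$ violates some of them, we show that a violated equation of least degree takes a value in $\frac{1}{N}\ZZ$, where $N$ is fixed. This cannot happen if the multiple is close to $x$.

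The outer framework is Konieczny's. We take from \cite{Kon22} the ideas of passing to a limit along an idempotent ultrafilter, of forming the Zariski closure along it (Sec.\ 3.1 there), of separating the variable $k^n$ from the bounded ones (Sec.\ 3.2), of obtaining rational points as fixed points of return maps (Sec.\ 4.2 and 6.3), and of normalising polynomials before taking limits (App.\ A). Whatever we need is proved below; no result of \cite{Kon22}, \cite{BL07} or \cite{Lei12} is assumed.

\subsection{Future directions}

It was asked in \cite[Sec.\ 1.3]{Kon22} whether a generalised polynomial set of density $0$ can contain all powers of $k$. Example \ref{ex:sparse} shows that it can. That example uses nested brackets, and we do not know whether they are necessary.

\begin{question}
Are there $k \geq 2$, $\alpha \in \RR^d$ and a semialgebraic set $S \subset [0,1)^d$ such that $\set{m \in \NN}{\fp{m\alpha} \in S}$ has density $0$ and contains all powers of $k$?
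\end{question}

\subsection{Organisation}

Section \ref{sec:prelims} fixes the terminology. In Section \ref{sec:maps} we construct the multiplication maps and use them to represent generalised polynomial sets. Section \ref{sec:rigidity} contains the discreteness argument. We prove Theorem \ref{thm:A} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We put $\NN = \{1,2,\dots\}$, and write $\ip{t}$ and $\fp{t}$ for the integer and fractional parts of $t \in \RR$. Generalised polynomials form the smallest family of maps $\NN \to \RR$ which contains the polynomials and is closed under sums, products and $f \mapsto \fp{f}$.

A subset of $\RR^d$ is \emph{semialgebraic} if membership in it is determined by the signs ($+$, $0$ or $-$) of finitely many polynomials. Such sets are plainly closed under Boolean operations and under preimages by polynomial maps.

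\subsection{Ultrafilters}

Let $q$ be an ultrafilter on $\NN$. If $\set{n}{\varphi(n)} \in q$, we say that $\varphi(n)$ holds for \emph{$q$-almost all $n$} and write $\forall^q_n\ \varphi(n)$. This quantifier commutes with negations and finite conjunctions. Every sequence in a compact Hausdorff space has a limit along $q$, denoted by $\lim_{n \to q}$. The ultrafilter $q$ is \emph{idempotent} if for every property $\varphi$ we have
\begin{equation}\label{eq:idem}
\forall^q_n\ \varphi(n) \quad \Longleftrightarrow \quad \forall^q_n\ \forall^q_l\ \varphi(n+l).
\end{equation}
An idempotent ultrafilter contains no finite set. If $q$ is idempotent and $T$ is a continuous self-map of a compact Hausdorff space, then
\begin{equation}\label{eq:recurrent}
y = \lim_{n \to q} T^n(y_0) \quad \Longrightarrow \quad \lim_{n \to q} T^n(y) = \lim_{n \to q}\lim_{l \to q} T^{n+l}(y_0) = y.
\end{equation}

A set is $\IP$ if it contains all sums $n_{j_1} + \dots + n_{j_s}$ with $s \geq 1$ and $j_1 < \dots < j_s$, for some sequence $n_1,n_2,\ldots \in \NN$. A set of integers is $\IP^*$ if it meets every $\IP$ set, and $\IP^*_+$ if it is a translate of an $\IP^*$ set. Every $\IP$ subset of $\NN$ belongs to some idempotent ultrafilter \cite[Thm.\ 5.12]{HS12}. Hence a set which belongs to all idempotent ultrafilters is $\IP^*$.

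\section{Generalised $\times k$ maps}\label{sec:maps}

\subsection{Basic definitions}

Give the coordinates of $\RR^D$ \emph{weights} $d_1,\dots,d_D \in \NN$. Degrees of polynomials on $\RR^D$, or on $\RR^D \times \RR^D$, are always computed with respect to these weights. By a \emph{graded group} we mean the space $G = \RR^D$ with an associative product of the form
\begin{equation}\label{eq:law}
(uv)_i = u_i + v_i + R_i(u,v) \qquad (1 \leq i \leq D),
\end{equation}
where the polynomial $R_i$ has integer coefficients, is homogeneous of degree $d_i$, and involves only coordinates of weight less than $d_i$. We will use three consequences of this definition.

\begin{enumerate}[label={\normalfont(G\arabic*)},wide]
\item\label{it:G1} The equation $uv = w$ can be solved uniquely for either factor, one coordinate at a time in order of increasing weight. Hence $G$ is indeed a group. Its identity is $0$, inversion is given by polynomials with integer coefficients, and $\Gamma := \ZZ^D$ is a discrete subgroup. Working one coordinate at a time, we also see that each coset $u\Gamma$ meets $[0,1)^D$. Thus $G/\Gamma$ is a compact Hausdorff space. The projection $G \to G/\Gamma$ is a local homeomorphism, so if a sequence of cosets tends to $u\Gamma$ along an ultrafilter then suitable representatives tend to $u$.

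\item\label{it:G2} For $t \in \RR$, the \emph{dilation} $\delta_t(u) := (t^{d_i}u_i)_{i=1}^D$ is an endomorphism of $G$, and $\delta_s \circ \delta_t = \delta_{st}$. For $m \in \NN$ we have $\delta_m(\Gamma) \subset \Gamma$, so $u\Gamma \mapsto \delta_m(u)\Gamma$ is a continuous self-map of $G/\Gamma$. This is our $\times m$ map.

\item\label{it:G3} Let $a \in G$ and let $P$ be a polynomial on $G$ of degree $e$. Then $P(au) - P(u)$ has degree less than $e$ in $u$. Indeed, $R_i(0,u) = 0$, so each monomial of $R_i(a,u)$ involves $a$, and therefore $(au)_i - u_i$ has degree less than $d_i$ in $u$.
\end{enumerate}

When all $d_i = 1$, we recover the torus $\RR^D/\ZZ^D$ with the usual $\times m$ maps.

\subsection{Representing generalised polynomial sets}

Call $\theta = (\theta_1,\dots,\theta_r) \colon \NN \to [0,1)^r$ a \emph{chain} if there are real polynomials $P_1,\dots,P_r$ such that
\begin{equation}\label{eq:chain}
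\theta_j(m) = \fp{m P_j\big(m,\theta_1(m),\dots,\theta_{j-1}(m)\big)} \qquad (1 \leq j \leq r).
\end{equation}
The next lemma is an elementary substitute for Leibman's theorem \cite{Lei12}. The use of $\sqrt{2}$ in its proof is borrowed from \cite[Sec.\ 2.2]{BK23}.

\begin{lemma}\label{lem:chain}
For each generalised polynomial set $E \subset \NN$ there are a chain $\theta$ and a semialgebraic set $S_0 \subset [0,1)^r$ such that $E = \set{m \in \NN}{\theta(m) \in S_0}$.
\end{lemma}

\begin{proof}
Say that $f \colon \NN \to \RR$ is \emph{representable} if there are a chain $\theta$, a partition of $[0,1)^r$ into finitely many semialgebraic sets $C$, and polynomials $F_C(t,y)$, such that $f(m) = F_C(m,\theta(m))$ whenever $\theta(m) \in C$. Polynomials are representable. So are sums and products of representable sequences, since chains can be concatenated.

Let $f$ be representable. For each $C$, write $F_C(t,y) = F_C(0,y) + tP_C(t,y)$ and append to the chain the sequence $\theta_C(m) := \fp{mP_C(m,\theta(m))}$. Then
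\[
\fp{f(m)} = \fp{F_C(0,\theta(m)) + \theta_C(m)} \qquad \text{whenever } \theta(m) \in C.
\]
The polynomial $F_C(0,y) + y_C$ is bounded on the enlarged cube. Refining the partition according to its integer part, we see that $\fp{f}$ is representable by polynomials which do not involve $t$. In particular, all generalised polynomials are representable.

If $E$ is the zero set of a generalised polynomial $f$, then it is also the zero set of $\fp{f} + \{\sqrt{2}f\}$. This sequence is representable by polynomials $F_C$ which do not involve $t$, and we take $S_0 = \bigcup_C \set{y \in C}{F_C(y) = 0}$.
\end{proof}

The following representation is in the spirit of \cite{BL07}, with dilations in place of translations.

\begin{proposition}\label{prop:rep}
For each generalised polynomial set $E \subset \NN$ there are a graded group $G$, an element $g \in G$ and a set $S = S\Gamma \subset G$ such that
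\[
E = \set{m \in \NN}{\delta_m(g) \in S},
\]
and on each bounded subset of $G$ the set $S$ agrees with a semialgebraic set.
\end{proposition}

\begin{proof}
Take $\theta$ and $S_0$ from Lemma \ref{lem:chain}, and $P_j$ from \eqref{eq:chain}. In order to obtain a finite-dimensional group, we assign auxiliary \emph{sizes} to monomials in $t,y_1,\dots,y_r$. Sizes add under multiplication, $t$ has size $1$, and the sizes $e_j \in \NN$ of $y_j$ are chosen successively so that all monomials of $tP_j(t,y_1,\dots,y_{j-1})$ have size at most $e_j$. Let $G$ consist of the maps $a \colon \RR \times \RR^r \to \RR^r$ of the form
\[
a(t,y)_j = y_j + A_j(t,y_1,\dots,y_{j-1}) \qquad (1 \leq j \leq r),
\]
where $A_j$ is a real polynomial whose monomials are divisible by $t$ and have size at most $e_j$. The coordinates of $a$ are the coefficients of $A_1,\dots,A_r$, and the weight of a coefficient is the exponent of $t$ in its monomial. Thus $\delta_s(a)(t,y) = a(st,y)$.

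Define an associative product by $(ab)(t,y) := a(t,b(t,y))$. Substituting $b(t,y)$ for $y$ does not increase sizes, so $ab \in G$. If $b$ is given by polynomials $B_j$, then
\[
(ab)(t,y)_j = y_j + A_j(t,y) + B_j(t,y) + \big(A_j(t,b(t,y)) - A_j(t,y)\big).
\]
In the last bracket, consider a monomial in which $t$ has exponent $d$. Its coefficient is an integer combination of products of one coordinate of $a$ and at least one coordinate of $b$, with weights adding up to $d$. Hence \eqref{eq:law} holds and $G$ is a graded group.

Define $g \in G$ by $g^{-1}(t,y)_j := y_j - tP_j(t,y_1,\dots,y_{j-1})$, and put
\[
S := \set{a \in G}{a(1,\nu) \in S_0 \text{ for some } \nu \in \ZZ^r}.
\]
For $\gamma \in \Gamma$ the map $\gamma(1,\cdot)$ permutes $\ZZ^r$, so $S\Gamma = S$. If $a$ ranges over a bounded set then so does $a^{-1}(1,y)$ for $y \in S_0$. Hence only finitely many $\nu$ are relevant, and each of them gives a semialgebraic condition on $a$. Finally, $\delta_m(g) \in S$ if and only if $g^{-1}(m,y) \in \ZZ^r$ for some $y \in S_0$. By \eqref{eq:chain}, the only $y \in [0,1)^r$ with $g^{-1}(m,y) \in \ZZ^r$ is $\theta(m)$. So $\delta_m(g) \in S$ if and only if $m \in E$.
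\end{proof}

\begin{example}
For the chain $\theta(m) = (\fp{\alpha m}, \fp{\beta m \fp{\alpha m}})$ we may take $e_1 = 1$ and $e_2 = 2$. Then $G$ consists of the maps
\[
a(t,y) = (y_1 + a_1 t,\ y_2 + a_2 t y_1 + a_3 t + a_4 t^2),
\]
the weights are $1,1,1,2$, and $ab = (a_1+b_1,\ a_2+b_2,\ a_3+b_3,\ a_4+b_4+a_2b_1)$. This is the product of the Heisenberg group with $\RR$.
\end{example}

\subsection{Additive recurrence}

The next lemma is a case of the well-known $\IP^*$ recurrence of polynomial orbits on nilmanifolds. For completeness we include the usual proof: pass to a larger group in which the orbit becomes linear, and use distality (cf.\ \cite{Lei05} and \cite[Ch.\ 9]{Fur81}).

\begin{lemma}\label{lem:additive}
Let $G$ be a graded group, let $x \in G$ and let $p$ be an idempotent ultrafilter. Then $\lim_{h \to p} \delta_{1+h}(x)\Gamma = x\Gamma$.
\end{lemma}

\begin{proof}
Let $\tilde G$ consist of the maps $f \colon \RR \to G$ such that each coordinate $f_i$ is a polynomial of degree at most $d_i$. By \eqref{eq:law}, this is a graded group under pointwise multiplication, if all coefficients of $f_i$ are given weight $d_i$. The shift $(\sigma f)(s) := f(s+1)$ is an automorphism of $\tilde G$ which preserves the subgroup $\tilde\Gamma$ of maps with integer coefficients. We claim that
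\[
\lim_{h \to p} (\sigma^h f)\tilde\Gamma = f\tilde\Gamma \qquad \text{for all } f \in \tilde G.
\]
The lemma follows by taking $f(s) = \delta_{1+s}(x)$ and evaluating at $s = 0$.

Denote the limit by $f^*\tilde\Gamma$. We may assume that $f$ and $f^*$ have all coefficients in $[0,1)$. By \eqref{eq:recurrent} and \ref{it:G1}, there are $\gamma^{(h)},\eta^{(h)} \in \tilde\Gamma$ such that both $(\sigma^h f)\gamma^{(h)}$ and $(\sigma^h f^*)\eta^{(h)}$ tend to $f^*$ along $p$. We show by induction on $d_i$ that $f_i = f^*_i$, and that $\gamma^{(h)}_i = \eta^{(h)}_i$ for $p$-almost all $h$. Subtract the $i$-th coordinates of the two products. By the inductive assumption the terms $R_i$ cancel for $p$-almost all $h$, so
\[
\lim_{h \to p} \Big( \sigma^h(f_i - f^*_i) + \gamma^{(h)}_i - \eta^{(h)}_i \Big) = 0.
\]
If $f_i \neq f^*_i$, then the leading coefficient of $f_i - f^*_i$ is not an integer and is unchanged by $\sigma^h$, which contradicts the last display. So $f_i = f^*_i$. The polynomials $\gamma^{(h)}_i - \eta^{(h)}_i$ have integer coefficients and tend to $0$, so they vanish for $p$-almost all $h$.
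\end{proof}

\section{Rigidity theorem}\label{sec:rigidity}

\subsection{Setup}\label{ssec:setup}

\textit{In this section we fix a graded group $G$, an integer $k \geq 2$, an idempotent ultrafilter $q$, and a point $x \in G$ with $\lim_{n \to q} \delta_{k^n}(x)\Gamma = x\Gamma$.}

Let $\Omega$ be a bounded open neighbourhood of $x$ which projects injectively to $G/\Gamma$. For $q$-almost all $n$, the coset $\delta_{k^n}(x)\Gamma$ has a unique point $x_n = \delta_{k^n}(x)\gamma_n$ in $\Omega$, and $\lim_{n \to q} x_n = x$. (From now on, only the subscript $i$ refers to a coordinate.) For these $n$, define the \emph{return map}
\begin{equation}\label{eq:phi}
\phi_n(u) := \delta_{k^n}(u)\gamma_n = \delta_{k^n}(ux^{-1})\,x_n \qquad (u \in G).
\end{equation}
It is a polynomial bijection of $G$ which permutes the rational points. The point $\phi_n(x_l)$ lies in $\delta_{k^{n+l}}(x)\Gamma$ and tends to $\phi_n(x) = x_n \in \Omega$ as $l \to q$. Therefore
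\begin{equation}\label{eq:returns}
\forall^q_l\ x_{n+l} = \phi_n(x_l) \qquad \text{and} \qquad \lim_{l \to q} x_{n+l} = x_n.
\end{equation}

Let $I$ be the ideal of real polynomials $P$ on $G$ such that $P(x_n) = 0$ for $q$-almost all $n$, and let $V \subset G$ be its zero set. By Hilbert's basis theorem $I$ is finitely generated, so $x_n \in V$ for $q$-almost all $n$. It follows that $x \in V$, and that every polynomial which vanishes on $V$ belongs to $I$.

By \eqref{eq:idem} and \eqref{eq:returns} we have $\forall^q_n\ \forall^q_l\ \phi_n(x_l) \in V$. Thus for $q$-almost all $n$ the map $P \mapsto P \circ \phi_n$ takes $I$ into $I$, and consequently
\[
J := \set{n \in \NN}{x_n \text{ is defined and } \phi_n(V) \subset V} \in q.
\]
Note that $x_n = \phi_n(x) \in V$ for all $n \in J$.

The variety $V$ was defined using only powers of $k$. We will show that it also contains all nearby multiples of $x$.

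\begin{theorem}\label{thm:rigidity}
There is an open set $U \subset G$ containing $V$ such that $U \cap \delta_m(x)\Gamma \subset V$ for all $m \in \NN$.
\end{theorem}

\subsection{Separating variables}

For $n \in J$, a \emph{box at $n$} is a set $[t_0,\infty) \times (V \cap W)$, where $t_0 \in \RR$ and $W \subset G$ is an open neighbourhood of $x_n$. The intersection of two boxes at $n$ is again a box at $n$.

\begin{lemma}\label{lem:box}
Let $F(t,u)$ be a polynomial which does not vanish identically on $\RR \times V$.
\begin{enumerate}
\item\label{it:box-1} If $n \in J$, then each box at $n$ contains $(k^{n+l},x_{n+l})$ for $q$-almost all $l$.
\item\label{it:box-2} For $q$-almost all $n$, there is a box at $n$ on which $F$ has constant non-zero sign.
\item\label{it:box-3} For $q$-almost all $n$, we have $F(k^n,x_n) \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{it:box-1} follows from \eqref{eq:returns} and $\phi_n(V) \subset V$. For \ref{it:box-2}, write $F(t,u) = \sum_j t^j F_j(u)$ and let $e$ be the largest index with $F_e \notin I$. For $q$-almost all $n$ we have $F_e(x_n) \neq 0$. The terms with $j > e$ vanish for $u \in V$, so $F(t,u)$ has the sign of $F_e(x_n)$ whenever $t$ is large and $u \in V$ is close to $x_n$. Items \ref{it:box-1} and \ref{it:box-2} give $\forall^q_n\ \forall^q_l\ F(k^{n+l},x_{n+l}) \neq 0$, which by \eqref{eq:idem} is \ref{it:box-3}.
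\end{proof}

\subsection{Symmetries and rational points}

We need two facts about $V$. In the case of the torus, they say that $V$ is an affine space and that it is defined over $\QQ$.

\begin{lemma}\label{lem:symmetry}
If $v \in V$ and $t \in \RR$, then $\delta_t(vx^{-1})\,V \subset V$.
\end{lemma}

\begin{proof}
Let $P \in I$ and put $F(t,u) := P(\delta_t(vx^{-1})u)$. By \eqref{eq:phi}, $F(k^n,x_n) = P(\phi_n(v)) = 0$ for all $n \in J$. By Lemma \ref{lem:box}\ref{it:box-3}, $F$ vanishes on $\RR \times V$.
\end{proof}

\begin{lemma}\label{lem:rational}
The variety $V$ contains a rational point. Each $P \in I$ is a linear combination of elements of $I$ with rational coefficients and degree at most $\deg P$.
\end{lemma}

\begin{proof}
Let $n \in J$. By \eqref{eq:law}, $\phi_n(u)_i - k^{nd_i}u_i$ is a polynomial with integer coefficients in the coordinates of weight less than $d_i$. Since $k^{nd_i} \neq 1$, we can solve $\phi_n(z) = z$ one coordinate at a time, and the solution $z$ is rational. Then $\phi_n(u) = \delta_{k^n}(uz^{-1})z$. For $v \in V$, consider the polynomial curve
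\[
t \mapsto \delta_t(vz^{-1})z.
\]
At $t = k^{nj}$ it takes the value $\phi_n^j(v) \in V$, for every $j \in \NN$. Hence the whole curve lies in $V$. Taking $t = 0$ and $t = k^{-n}$ gives $z \in V$ and $\phi_n^{-1}(V) \subset V$.

Now fix a rational point $z \in V$. For $l \in J$, the points $\phi_l^{-1}(z) = \delta_{k^{-l}}(zx_l^{-1})x$ are rational and lie in $V$. They tend to $x$ as $l \to \infty$, because $x_l$ is bounded. Applying $\phi_n$, we see that each $x_n$ with $n \in J$ is a limit of rational points of $V$.

Given $P \in I$, write $P = \sum_j c_j P_j$, where $c_j \in \RR$ are linearly independent over $\QQ$, and $P_j$ have rational coefficients and degree at most $\deg P$. Each $P_j$ vanishes at all rational points of $V$, and hence at $x_n$ for all $n \in J$. Thus $P_j \in I$.
\end{proof}

\subsection{Discreteness}

We can now give the main step of the argument.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
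Choose $d$ such that $I$ is generated by polynomials of degree at most $d$. Lemma \ref{lem:rational} provides a rational point $z \in V$, and a finite set $\cP \subset I$ of polynomials with rational coefficients which contains a basis of $\set{P \in I}{\deg P \leq e}$ for each $e \leq d$. For $P \in \cP$, the expression $P(\delta_m(z)\gamma)$ is a polynomial in $m$ and $\gamma$ with rational coefficients. So there is $N \in \NN$ such that
\begin{equation}\label{eq:discrete}
P(\delta_m(z)\gamma) \in \tfrac{1}{N}\ZZ \qquad \text{for all } P \in \cP,\ m \in \NN,\ \gamma \in \Gamma.
\end{equation}
Put $U := \set{u \in G}{\abs{P(u)} < 1/N \text{ for all } P \in \cP}$.

Suppose that a point $w = \delta_m(x)\gamma$, with $m \in \NN$ and $\gamma \in \Gamma$, lies in $U \setminus V$. Let $e \leq d$ be the least degree of an element of $I$ which does not vanish at $w$. Then some $P \in \cP$ of degree $e$ satisfies $0 < \abs{P(w)} < 1/N$. Let $a := \delta_m(zx^{-1})$. The polynomial $P(au) - P(u)$ belongs to $I$ by Lemma \ref{lem:symmetry}, and it has degree less than $e$ by \ref{it:G3}. Hence it vanishes at $w$, and
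\[
P(w) = P(aw) = P(\delta_m(z)\gamma).
\]
This contradicts \eqref{eq:discrete}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The point $g$ from Proposition \ref{prop:rep} need not be recurrent. We therefore apply Theorem \ref{thm:rigidity} to a limit point $x$ of its orbit, and keep track of how the orbit approaches $x$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $G$, $g$ and $S$ from Proposition \ref{prop:rep}, and let $q$ be an idempotent ultrafilter such that $k^n \in E$ for $q$-almost all $n$. Choose $x \in G$ with $x\Gamma = \lim_{j \to q} \delta_{k^j}(g)\Gamma$. By \eqref{eq:recurrent}, the assumptions of Section \ref{ssec:setup} hold, and we use the notation $\Omega$, $x_n$, $V$, $J$ and $U$ introduced there.

By \ref{it:G1} we may write $\delta_{k^j}(g)\Gamma = \xi_j x\Gamma$, where $\xi_j \in G$ tends to the identity along $q$. If $m \in \NN$ and $w \in \delta_m(x)\Gamma$, then $\delta_m(\xi_j)w \in \delta_{mk^j}(g)\Gamma$, so
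\begin{equation}\label{eq:membership}
mk^j \in E \quad \Longleftrightarrow \quad \delta_m(\xi_j)w \in S.
\end{equation}
Call a pair $(t,w) \in \RR \times V$ \emph{good} if $\delta_t(\xi_j)w \in S$ for $q$-almost all $j$. By \eqref{eq:idem} we have $\forall^q_n\ \forall^q_j\ k^{n+j} \in E$, so \eqref{eq:membership} shows that $(k^n,x_n)$ is good for $q$-almost all $n$. Using \eqref{eq:idem} once more, we get
\begin{equation}\label{eq:good}
\forall^q_n\ \forall^q_l\ (k^{n+l},x_{n+l}) \text{ is good}.
\end{equation}

We next find a box which consists of good pairs. Let $\cQ$ be a finite set of polynomials whose signs determine membership in $S$ for points of $\Omega$. For $Q \in \cQ$ and $(t,w) \in \RR \times V$, let $\epsilon_Q(t,w)$ be the sign which $Q(\delta_t(\xi_j)w)$ has for $q$-almost all $j$. If $w \in \Omega$ then $\delta_t(\xi_j)w \in \Omega$ for $q$-almost all $j$, so the signs $\epsilon_Q(t,w)$ determine whether $(t,w)$ is good.

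Fix $Q \in \cQ$. The functions $F_j(t,w) := Q(\delta_t(\xi_j)w)$ lie in a finite-dimensional space of polynomial functions on $\RR \times V$; choose a norm on this space. If $F_j = 0$ for $q$-almost all $j$, then $\epsilon_Q$ is identically $0$. Otherwise, $F := \lim_{j \to q} F_j/\norm{F_j}$ is a non-zero polynomial function on $\RR \times V$, and $\epsilon_Q$ agrees with the sign of $F$ wherever $F \neq 0$, so Lemma \ref{lem:box}\ref{it:box-2} applies. In both cases, for $q$-almost all $n$ there is a box at $n$ on which $\epsilon_Q$ is constant.

Combining this with \eqref{eq:good}, we can fix $n \in J$ and a box $Z = [t_0,\infty) \times (V \cap W)$ at $n$ such that each $\epsilon_Q$ is constant on $Z$, and $(k^{n+l},x_{n+l})$ is good for $q$-almost all $l$. Since $x_n \in \Omega \cap V$, we may assume that $W \subset \Omega \cap U$. By Lemma \ref{lem:box}\ref{it:box-1}, some pair in $Z$ is good. Hence all pairs in $Z$ are good.

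Finally, consider the set
\[
H := \set{h \in \NN}{h \geq t_0 \text{ and } \delta_{1+h}(x_n)\Gamma \cap W \neq \emptyset}.
\]
By Lemma \ref{lem:additive} applied to $x_n$, it belongs to every idempotent ultrafilter, so it is $\IP^*$. Let $h \in H$ and put $m := (1+h)k^n$. Since $\delta_{1+h}(x_n)\Gamma = \delta_m(x)\Gamma$, there is a point $w \in W \cap \delta_m(x)\Gamma$. By Theorem \ref{thm:rigidity} we have $w \in V$, so $(m,w)$ lies in $Z$ and is good. Now \eqref{eq:membership} shows that $(1+h)k^{n+j} \in E$ for $q$-almost all $j$, and in particular for infinitely many $j$.
\end{proof}

We end with the example announced in the introduction. It also shows that the exponents $n$ in Theorem \ref{thm:Kon} must be allowed to depend on $m$.

\begin{example}\label{ex:sparse}
Let $\alpha_0$ and $\alpha_1$ be the sums of $k^{-2^j}$ over even and over odd $j \geq 0$ respectively, and let
\[
E := \set{m \in \NN}{\ip{m\fp{m\alpha_0}} \cdot \ip{m\fp{m\alpha_1}} = 0}.
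\]
Thus $m \in E$ if and only if $\fp{m\alpha_0} < 1/m$ or $\fp{m\alpha_1} < 1/m$. Both numbers are irrational, so $E$ has density $0$ by Weyl's equidistribution theorem. Clearly $1 \in E$. If $2^j \leq n < 2^{j+1}$ and $\alpha = \alpha_{j \bmod 2}$, then
\[
\fp{k^n\alpha} < 2k^{\,n-2^{j+2}} \leq 2k^{-n-2} < k^{-n}.
\]
Hence $E$ contains all powers of $k$.
\end{example}

\begin{thebibliography}{Kon22}

\bibitem[AK22]{AK22}
B.~Adamczewski and J.~Konieczny.
\newblock Bracket words: a generalisation of {S}turmian words arising from generalised polynomials.
\newblock arXiv:2203.10814, 2022.

\bibitem[BK18]{BK18}
J.~Byszewski and J.~Konieczny.
\newblock Sparse generalised polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 370(11):8081--8109, 2018.

\bibitem[BK20]{BK20}
J.~Byszewski and J.~Konieczny.
\newblock Automatic sequences and generalised polynomials.
\newblock {\em Canad. J. Math.}, 72, 2020.
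\newblock arXiv:1705.08979.

\bibitem[BK23]{BK23}
J.~Byszewski and J.~Konieczny.
\newblock Pisot numbers, {S}alem numbers, and generalised polynomials.
\newblock arXiv:2302.06242, 2023.

\bibitem[BL07]{BL07}
V.~Bergelson and A.~Leibman.
\newblock Distribution of values of bounded generalized polynomials.
\newblock {\em Acta Math.}, 198(2):155--230, 2007.

\bibitem[Fur81]{Fur81}
H.~Furstenberg.
\newblock {\em Recurrence in ergodic theory and combinatorial number theory}.
\newblock Princeton University Press, Princeton, N.J., 1981.

\bibitem[HS12]{HS12}
N.~Hindman and D.~Strauss.
\newblock {\em Algebra in the {S}tone--\v{C}ech compactification}.
\newblock Walter de Gruyter \& Co., Berlin, second edition, 2012.

\bibitem[Kon22]{Kon22}
J.~Konieczny.
\newblock Generalised polynomials and integer powers.
\newblock {\em J. Lond. Math. Soc. (2)}, 105, 2022.
\newblock Section numbers refer to arXiv:1905.03374.

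\bibitem[Lei05]{Lei05}
A.~Leibman.
\newblock Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold.
\newblock {\em Ergodic Theory Dynam. Systems}, 25(1):201--213, 2005.

\bibitem[Lei12]{Lei12}
A.~Leibman.
\newblock A canonical form and the distribution of values of generalized polynomials.
\newblock {\em Israel J. Math.}, 188:131--176, 2012.

\end{thebibliography}

\end{document}
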